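# Hilbert 90 for Witt vectors: arbitrary non-archimedean fields, sharp bounds, and higher dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hesselholt conjectured, and Hogadi and Pisolkar proved, that $H^1(G,W(\mathcal O_L))=0$ for a finite Galois extension $L/K$ of complete discretely valued fields with separable residue extension. We prove this for every henselian valued field of rank one and residue characteristic $p$, with no hypothesis on the residue extension or the defect. In the original setting we show that $H^1(G,W_{n+m}(\mathcal O_L))\to H^1(G,W_n(\mathcal O_L))$ is zero as soon as $p^m$ exceeds the last lower ramification break. This bound is sharp. We then extend the theorem to Galois covers of regular rings of any dimension. For a finite group acting on a regular surface, the vanishing holds exactly when the quotient has rational singularities.

## 1. Introduction

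Fix a prime $p$. Let $W_n$ and $W$ denote the $p$-typical Witt vectors of length $n$ and of infinite length, and let $R$ be the restriction map. If a finite group $G$ acts on a commutative ring $S$, put
$$\rho(S)=\inf\{m\ge0:\ R^m\colon H^1(G,W_{m+1}(S))\to H^1(G,S)\text{ is zero}\}\in\mathbb N\cup\{\infty\}.$$
By an observation of Hesselholt (Lemma 2.1), $\rho(S)\le m$ implies that $R^m\colon H^1(G,W_{n+m}(S))\to H^1(G,W_n(S))$ is zero for every $n$. Thus $\rho(S)<\infty$ says that the pro-abelian group $\{H^1(G,W_n(S))\}_n$ is zero. It implies $H^1(G,W(S))=0$.

### Known results

Let $L/K$ be a finite Galois extension of complete discretely valued fields of residue characteristic $p$, with **separable residue extension**.

* Hesselholt [He] conjectured that $\rho(\mathcal O_L)<\infty$ when $\operatorname{char}K=0$, and proved it for a class of extensions.
* Hogadi and Pisolkar proved the conjecture [HP1], and later its analogue in characteristic $p$ [HP2].
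* Ong [On] gave a simpler proof in characteristic $0$.

For a ramified extension of degree $p$ with break $s$, these proofs give $\rho(\mathcal O_L)\le m$ when $p^m>s$. This bound is explicit in [On]. General extensions are treated by inflation–restriction, which adds up the bounds over a tower of extensions of degree $p$. To my knowledge these are the best previous results.

### New results

The first theorem removes both the separability and the discreteness hypotheses.

**Theorem A.** *Let $K$ be henselian for a real-valued valuation with residue characteristic $p$. Let $L/K$ be any finite Galois extension, with group $G$.*

1. *$H^1(G,W(\mathcal O_L))=0$.*
2. *Suppose $K$ is complete and discretely valued. Let $d$ be the exponent of the different of $L/K$ and $e$ the ramification index. Then $\rho(\mathcal O_L)\le m$ whenever*
$$(p-1)p^m>d-e+1 .$$
*If $[L:K]=p$, then $\rho(\mathcal O_L)$ equals the least such $m\ge0$.*

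Part (1) can fail for valuations of rank two, and $\rho(\mathcal O_L)$ can be infinite for non-discrete valuations of rank one (§7.1).

In the original setting, the bound known in degree $p$ turns out to hold for every Galois group, with no loss along towers.

**Theorem B.** *Let $L/K$ be a finite Galois extension of complete discretely valued fields of residue characteristic $p$, with separable residue extension. Let $(G_i)$ be the lower ramification filtration, and let $\ell\ge0$ be minimal with $G_{\ell+1}=1$. Then*
$$\rho(\mathcal O_L)\le\lceil\log_p(\ell+1)\rceil .$$
*Equality holds whenever $G=G_\ell$. It also holds for $\mathbb Q_p(\zeta_{p^r})/\mathbb Q_p$ with $p$ odd, where $\rho=r-1$.*

For this cyclotomic extension, adding the bounds in degree $p$ gives only $r(r-1)/2$.

For the remaining theorems, let $A$ be a Noetherian normal domain that is a $\mathbb Z_{(p)}$-algebra. Let $K$ be its fraction field, $L/K$ a finite Galois extension with group $G$, and $B$ the integral closure of $A$ in $L$. For a height one prime $\mathfrak q$ of $B$, let $d_{\mathfrak q}$ and $e_{\mathfrak q}$ be the different exponent and the ramification index. A *resolution* of $A$ is a proper birational morphism $Y\to\operatorname{Spec}A$ with $Y$ integral and regular.

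**Theorem C.**

1. *If $A$ is regular, then $\rho(B)<\infty$, and hence $H^1(G,W(B))=0$. More precisely, $\rho(B)\le m$ if $(p-1)p^m>d_{\mathfrak q}-e_{\mathfrak q}+1$ for all height one primes $\mathfrak q$ of $B$.*
2. *Let $Y$ be a resolution of $A$, let $X$ be its normalization in $L$, and put*
$$E_n=\ker\big(H^1(Y,W_n\mathcal O_Y)\to H^1(X,W_n\mathcal O_X)\big).$$
*There are injections $E_n\hookrightarrow H^1(G,W_n(B))$ compatible with $R$, and an integer $m$ such that $R^mH^1(G,W_{n+m}(B))\subset E_n$ for all $n$. In particular the two pro-abelian groups are isomorphic, and $\rho(B)<\infty$ if $H^1(Y,\mathcal O_Y)=0$.*

Call a normal domain *rational in codimension two* if its localizations at primes of height two have rational singularities in the sense of [Li1]. Regular domains have this property.

**Theorem D.** *In (1) and (2), assume that $A$ is excellent and that $B$ is rational in codimension two.*

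1. *If $\dim A=2$ and $Y$ is a resolution, then the image of $H^1(G,W(B))\to H^1(G,B)$ is isomorphic to $H^1(Y,\mathcal O_Y)$. Hence $H^1(G,W(B))=0$ if and only if $A$ has rational singularities.*
2. *If $A$ satisfies Serre's condition $(S_3)$, then $\rho(B)<\infty$ if and only if $A$ is rational in codimension two.*
3. *For every $p$ and every $N\ge2$, in both equal and mixed characteristic, there is a complete regular local ring $B$ of dimension $N$ with an action of $G=\mathbb Z/p$, free outside the closed point, such that $H^1(G,W(B))\ne0$.*

We also obtain a global statement for big Witt vectors, which covers rings of integers of number fields (Corollary 6.2).

### Method and credits

The main tool is an approximation inequality for Witt vectors (Proposition 3.3 and Theorem 4.1), in the spirit of Ax [Ax] and Sen [Sen]. Its error term is proportional to $p^{-n}$ in length $n+1$. The valuation in which it is stated is a rescaling of the one defining Brylinski's filtration [Br].

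Lemma 3.2 refines the analysis of carries in Witt addition from [He], [HP1] and [On]. The trace estimates in degree $p$ are classical for discrete valuations; for general valuations compare [Th] and [KR]. We prove the estimates we need.

## 2. Preliminaries

Write Witt vectors as $x=(x_0,x_1,\dots)$. Let $V$ be the Verschiebung and $[a]$ the Teichmüller representative. We use the following standard facts.

* One has $x=\sum_iV^i[x_i]$ and $[a]x=(a^{p^i}x_i)_i$.
* The sequence $0\to W_{n-1}(S)\xrightarrow{V}W_n(S)\to S\to0$ is exact, and likewise for $W$.
* Give the coordinates of index $j$ weight $p^j$. Then the $i$-th coordinate of a sum or difference of Witt vectors is an integer polynomial in their coordinates, homogeneous of weight $p^i$.

**Lemma 2.1.** *Let a finite group $G$ act on a ring $S$.*

(a) *If $\rho(S)\le m$, then $R^m\colon H^1(G,W_{n+m}(S))\to H^1(G,W_n(S))$ is zero for all $n\geq 1$.*

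(b) *If $H^1(G,W(S))\to H^1(G,S)$ is zero, then $H^1(G,W(S))=0$.*

(c) *$H^1(G,W(S))\cong\varprojlim H^1(G,W_n(S))$.*

*Proof.* (a) This is the argument of [He, Lemma 1.1]. Let $n\ge2$. A class $c\in H^1(G,W_{n+m}(S))$ dies in $H^1(G,S)$, so $c=Vc'$. Then $R^mc=VR^mc'=0$ by induction on $n$.

(b) Write $\partial b$ for the coboundary $g\mapsto gb-b$. By hypothesis, every cocycle $c$ has the form $\partial[b_0]+Vc'$ with $c'$ a cocycle. Iterating gives $c=\partial\big(\sum_iV^i[b_i]\big)$.

(c) The functor $H^1(G,-)$ commutes with the limit of a tower of $G$-modules if the transition maps are surjective both on the modules and on their invariants [HP1]. This applies because $W_n(S)^G=W_n(S^G)$. ∎

Let $L/K$ be finite Galois with group $G$. Additive Hilbert 90 and part (a) give $H^1(G,W_n(L))=0$. So for any $G$-stable subring $B\subset L$, the map $\partial$ gives an identification
$$Z^1(G,W_n(B))=\{x\in W_n(L): gx-x\in W_n(B)\text{ for all }g\in G\}/W_n(K).\tag{1}$$
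The cohomology class of $x$ vanishes exactly when $x\in W_n(K)+W_n(B)$.

### Gauss valuations

From here to the end of §5, $K$ is henselian for a real-valued valuation $v$ with residue characteristic $p$. The valuation extends uniquely to algebraic extensions, and the extension is Galois invariant. For $x\in W_{n+1}(L)$, $\gamma\ge0$ and $\mu\in\mathbb R$, put
$$\nu(x)=\min_{0\le i\le n}p^{-i}v(x_i),\qquad \Lambda(\gamma,\mu)=\{x\in W_{n+1}(L): v(x_i)\ge\gamma+p^i\mu\text{ for all }i\}.$$
Since $\gamma\ge0$, homogeneity shows that $\Lambda(\gamma,\mu)$ is a $G$-stable additive subgroup. As $\Lambda(0,\mu)=\{\nu\ge\mu\}$, we have $\nu(x\pm y)\ge\min(\nu(x),\nu(y))$.

**Lemma 2.2.** *Suppose $\sigma\in G$ satisfies $v(\sigma a-a)\ge v(a)+\gamma$ for all $a\in L$. Then $(\sigma-1)\Lambda(0,\mu)\subset\Lambda(\gamma,\mu)$. In particular, $\nu(\sigma x-x)\ge\nu(x)+\gamma/p^n$ for $x\in W_{n+1}(L)$.*

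*Proof.* It suffices to treat $V^i[a]$ with $a\ne0$ and $v(a)\ge p^i\mu$. Put $u=\sigma a/a$. Then $(\sigma-1)V^i[a]=V^i\big([a]([u]-1)\big)$. Reducing modulo the ideal $\{v\ge\gamma\}$ of $\mathcal O_L$ shows that all coordinates of $[u]-1$ have valuation at least $\gamma$. Hence the coordinate of index $i+j$ of $(\sigma-1)V^i[a]$ has valuation at least $p^jv(a)+\gamma\ge p^{i+j}\mu+\gamma$. ∎

### The logarithmic different

For a finite separable extension $M/K$, put
$$\delta(M/K)=\inf_{a\in M^\times}\big(v(\operatorname{Tr}a)-v(a)\big)=\inf\{-v(\theta):\theta\in M,\ \operatorname{Tr}\theta=1\}\in[0,\infty).$$
For a tower $L/M/K$ we have
$$\delta(L/K)=\delta(L/M)+\delta(M/K).\tag{2}$$
Indeed, the first expression gives "$\ge$". The second gives "$\le$", by multiplying elements of trace one.

We say that $\delta$ is *attained* if the infimum is a minimum. If it is not attained, then $v(\operatorname{Tr}a)>v(a)+\delta$ for all $a\ne0$.

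Suppose $K$ is complete and discretely valued, with $v(L^\times)=\mathbb Z$. Then $\delta$ is attained. By [Se, III, Prop. 7], $\operatorname{Tr}(\mathfrak m_L^j)\subset\mathfrak m_K$ if and only if $j\ge e-d$. Hence, with no condition on the residue extension,
$$\delta(L/K)=d-e+1.\tag{3}$$

## 3. Extensions of degree $p$

In this section $G=\langle\sigma\rangle$ has order $p$. Put $D=\sigma-1$, $\delta=\delta(L/K)$, and
$$\gamma=\inf_{a\in L\setminus K}\big(v(Da)-v(a)\big)\in[0,\infty).$$
Thus $D$ raises valuations by at least $\gamma$.

**Lemma 3.1.**

(a) *For each $y\in L\setminus K$ there is $\theta\in L$ with $\operatorname{Tr}\theta=1$ and $-v(\theta)=(p-1)(v(Dy)-v(y))$.*

(b) *$\delta=(p-1)\gamma$.*

(c) *Let $\varepsilon>0$. Every $c\in L$ with $\operatorname{Tr}c=0$ can be written $c=Da$ with $v(a)\ge v(c)-\gamma-\varepsilon$. If $\delta$ is attained, this also holds for $\varepsilon=0$.*

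*Proof.* (a) Let $f$ be the minimal polynomial of $y$. By Euler's formula, $\theta=y^{p-1}/f'(y)$ has trace $1$. For $0<i<p$, each of $\sigma$ and $\sigma^i$ is a power of the other, so $v(\sigma^iy-y)=v(Dy)$. Thus $v(f'(y))=(p-1)v(Dy)$.

(b) We first show $v(p)\ge(p-1)\gamma$. We may assume that $\gamma>0$ and that $p\neq0$ in $K$. For $y\notin K$, the identity $(1+D)^p=1$ gives
$$pDy+\sum_{j=2}^{p-1}\binom pjD^jy+D^py=0.$$
The middle terms have valuation greater than $v(pDy)$. Hence $v(pDy)=v(D^py)\ge v(Dy)+(p-1)\gamma$, as required.

Next write $\sum_{i=0}^{p-1}T^i=\sum_{k=0}^{p-1}\binom p{k+1}(T-1)^k$. We have just seen that $v\big(\binom p{k+1}\big)\ge(p-1-k)\gamma$. For $0\le j\le p-1$, taking the $j$-th divided derivative gives
$$N_j:=\sum_{i=0}^{p-1}\binom ij\sigma^i=\sigma^j\sum_{k=j}^{p-1}\binom p{k+1}\binom kjD^{k-j}.$$
So $N_j$ raises valuations by at least $(p-1-j)\gamma$. Since $N_0=\operatorname{Tr}$, we get $\delta\ge(p-1)\gamma$. Part (a) gives the reverse inequality.

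(c) Write $c=Dx$ by additive Hilbert 90. Choose $\theta$ of trace $1$ with $v(\theta)\ge-\delta-\varepsilon$, and put $a=x-\operatorname{Tr}(\theta x)$. Then $Da=c$. Expanding $\sigma^ix=\sum_j\binom ijD^jx$ gives
$$a=-\sum_{j=1}^{p-1}N_j(\theta)\,D^{j-1}c.$$
Each term has valuation at least $v(\theta)+(p-2)\gamma+v(c)\ge v(c)-\gamma-\varepsilon$. ∎

The next lemma says that a Witt vector of trace zero is controlled by its last coordinate.

**Lemma 3.2.** *Assume $\gamma>0$. Let $c\in W_{n+1}(L)$ satisfy $\sum_{j=0}^{p-1}\sigma^jc=0$, and put $\mu_k=p^{-k}(v(c_k)-\gamma)\in\mathbb R\cup\{\infty\}$. Then*
$$\mu_0\ge\mu_1\ge\dots\ge\mu_n .$$
*If $\delta$ is not attained, then $\mu_k>\mu_{k+1}$ whenever $k<n$ and $c_k\ne0$.*

*Proof.* Suppose that $\mu_0\ge\dots\ge\mu_k$ is known, with $k<n$. If $c_k=0$, then $\mu_k=\infty\ge\mu_{k+1}$. So assume $c_k\ne0$. The coordinate of index $k+1$ of the equation $\sum_j\sigma^jc=0$ reads
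$$\operatorname{Tr}(c_{k+1})+Q(c_k,\sigma c_k,\dots,\sigma^{p-1}c_k)+H=0,\tag{4}$$
where
$$Q=\frac1p\Big(\sum_jT_j^p-\big(\sum_jT_j\big)^p\Big)\in\mathbb Z[T_0,\dots,T_{p-1}].$$
Here $H$ is an integer combination of monomials of weight $p^{k+1}$ in the conjugates of $c_0,\dots,c_k$, each containing a factor of index less than $k$. This follows from homogeneity and the addition law of $W_2$, on setting the variables of index less than $k$ equal to zero.

A monomial of $H$ has $r>p$ factors, since every factor has weight at most $p^k$ and at least one has smaller weight. By the inductive assumption its valuation is at least
$$r\gamma+p^{k+1}\mu_k>p\gamma+p^{k+1}\mu_k=p\,v(c_k).$$

Since $\gamma>0$, each $\sigma^jc_k/c_k$ is congruent to $1$ modulo $\mathfrak m_L$. Moreover $Q(1,\dots,1)=1-p^{p-1}$ is a unit. So the middle term of (4) has valuation exactly $p\,v(c_k)$. By (4) and Lemma 3.1(b),
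$$p\,v(c_k)=v(\operatorname{Tr}c_{k+1})\ge v(c_{k+1})+(p-1)\gamma.$$
In particular $c_{k+1}\neq0$, and the inequality is strict if $\delta$ is not attained. Subtract $p\gamma$ and divide by $p^{k+1}$. ∎

**Proposition 3.3.** *Let $x\in W_{n+1}(L)$ and $\lambda\in\mathbb R$ satisfy $\nu(Dx)\ge\lambda+\gamma/p^n$. Then*
$$x\in W_{n+1}(K)+\Lambda(0,\mu)$$
*for every $\mu<\lambda$. If $\delta$ is attained, this also holds for $\mu=\lambda$.*

*Proof.* Put $c=Dx$. We claim that $c\in\Lambda(\gamma,\lambda)$. If $\gamma=0$, this is the hypothesis. If $\gamma>0$, the hypothesis gives $\mu_n\ge\lambda$, and Lemma 3.2 gives $\mu_k\ge\lambda$ for all $k$.

Let $\varepsilon=(\lambda-\mu)/(n+1)$. For $0\le k\le n+1$ we construct $z^{(k)}\in\Lambda(0,\lambda-k\varepsilon)$ such that the first $k$ coordinates of $c-Dz^{(k)}$ vanish. Start with $z^{(0)}=0$.

Given $z^{(k)}$ with $k\le n$, put $c'=c-Dz^{(k)}$. By Lemma 2.2, $c'\in\Lambda(\gamma,\lambda-k\varepsilon)$. The vector $c'$ has trace zero and its first $k$ coordinates vanish, so $\operatorname{Tr}c'_k=0$. By Lemma 3.1(c), $c'_k=Da$ with
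$$v(a)\ge p^k(\lambda-k\varepsilon)-\varepsilon\ge p^k\big(\lambda-(k+1)\varepsilon\big).$$
Take $z^{(k+1)}=z^{(k)}+V^k[a]$.

Finally, $z=z^{(n+1)}$ lies in $\Lambda(0,\mu)$ and $D(x-z)=0$. Hence $x-z\in W_{n+1}(K)$. ∎

## 4. Proof of Theorem A

**Theorem 4.1.** *For every finite Galois extension $L/K$ and every $x\in W_{n+1}(L)$,*
$$\sup_{y\in W_{n+1}(K)}\nu(x-y)\ \ge\ \min_{g\in G}\nu(gx-x)-\frac{\delta(L/K)}{(p-1)p^n}.$$

*Proof.* We may assume that $\Delta=\min_g\nu(gx-x)$ is finite. Let $P$ be a Sylow $p$-subgroup of $G$. Choose a tower $L=M_0\supset M_1\supset\dots\supset M_r=L^P$ in which each step is cyclic of degree $p$. We show by induction on $j$ that
$$x\in W_{n+1}(M_j)+\Lambda(0,\mu)\quad\text{for all }\mu<\Delta_j:=\Delta-\frac{\delta(L/M_j)}{(p-1)p^n}.$$
The case $j=0$ is trivial.

Suppose $y\in W_{n+1}(M_j)$ and $\nu(x-y)\ge\mu$, where $\mu<\Delta_j\le\Delta$. Then $\nu(gy-y)\ge\mu$ for all $g\in G$. Apply Proposition 3.3 and Lemma 3.1(b) to $M_j/M_{j+1}$. For every $\varepsilon>0$ they give $y'\in W_{n+1}(M_{j+1})$ with
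$$\nu(y-y')\ge\mu-\frac{\delta(M_j/M_{j+1})}{(p-1)p^n}-\varepsilon .$$
By (2), this completes the induction.

Now let $\mu<\Delta_r$, and choose $y\in W_{n+1}(L^P)$ with $\nu(x-y)\ge\mu$. Then $\nu(x-gy)\ge\mu$ for all $g$. Multiplication by $[G:P]$ is bijective on each of $W_{n+1}(L)$, $W_{n+1}(K)$ and $\Lambda(0,\mu)$, because their graded pieces for the $V$-filtration are $\mathcal O_K$-modules. Hence $y'=[G:P]^{-1}\sum_{g\in G/P}gy$ lies in $W_{n+1}(K)$ and satisfies $\nu(x-y')\ge\mu$. Since $\delta(L/L^P)\le\delta(L/K)$, the theorem follows. ∎

**Proof of the bound in Theorem A(2).** Normalize $v(L^\times)=\mathbb Z$. By (1), a class in $H^1(G,W_{m+1}(\mathcal O_L))$ is represented by some $x\in W_{m+1}(L)$ with $\nu(gx-x)\ge0$ for all $g$. If $(p-1)p^m>d-e+1$, then Theorem 4.1 and (3) give $y\in W_{m+1}(K)$ with $\nu(x-y)>-1$. Thus $v(x_0-y_0)>-1$, so $x_0\in K+\mathcal O_L$. The class therefore dies in $H^1(G,\mathcal O_L)$. Equality in degree $p$ is proved in §5.2. ∎

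**Proof of Theorem A(1).** By Lemma 2.1(b), it suffices to show that $H^1(G,W(\mathcal O_L))\to H^1(G,\mathcal O_L)$ is zero. Restriction to a Sylow $p$-subgroup is injective on the target, so we may assume that $G$ is a $p$-group. Inflation–restriction for $H^1(G,W(\mathcal O_L))$ then reduces us to the situation of §3.

Let $c\in W(\mathcal O_L)$ have trace zero. We must show that $c_0\in D\mathcal O_L$, and we may assume $c_0\neq0$. By Lemma 3.1(c), it suffices to show that $v(c_0)\ge\gamma$ if $\delta$ is attained, and that $v(c_0)>\gamma$ if it is not.

Suppose $\gamma>0$. The infinite sequence $(\mu_k)$ of Lemma 3.2 is non-increasing. Since $c_k$ is integral, $\mu_k\ge-\gamma/p^k$. Hence all $\mu_k$ are non-negative, and in particular $v(c_0)\ge\gamma$. If $\delta$ is not attained, then $\mu_0>\mu_1\ge0$, so $v(c_0)>\gamma$.

Suppose $\gamma=0$. Only the case where $\delta=0$ is not attained needs an argument. In that case Lemma 3.1(a) shows that $v(Dy)>v(y)$ for all $y\ne0$. So $G$ acts trivially on the residue field $k_L$. The image $\bar c$ of $c$ in $W_2(k_L)$ then satisfies $0=p\bar c=(0,\bar c_0^{\,p})$. Hence $v(c_0)>0$. ∎

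## 5. Proof of Theorem B

Normalize $v(L^\times)=\mathbb Z$.

### 5.1. The upper bound

Let $p^m>\ell$. We must show that $\rho(\mathcal O_L)\le m$.

The extension $L^{G_1}/K$ is tame, so $H^1(G/G_1,\mathcal O_{L^{G_1}})=0$. (This is Theorem A(2) with $d=e-1$ and $m=0$.) Restriction from $G$ to $G_1$ is therefore injective on $H^1(-,\mathcal O_L)$. So we may assume $G=G_1\ne1$. Then $G$ is a $p$-group and $L/K$ is totally ramified.

For $\sigma\ne1$, let $s(\sigma)\le\ell$ be the largest $i$ with $\sigma\in G_i$. Refine the ramification filtration to a chain
$$1=H_0\subset H_1\subset\dots\subset H_r=G$$
of normal subgroups of $G$ with $|H_j|=p^j$. Put $M_j=L^{H_j}$, so that $v(M_j^\times)=p^j\mathbb Z$. We claim that for $\sigma\notin H_j$,
$$v(\sigma a-a)\ge v(a)+p^js(\sigma)\qquad(a\in M_j),\tag{5}$$
with equality when $a$ is a uniformizer of $M_j$.

Indeed, $G_{t+1}\subset H_j\subset G_t$ for some $t$, so $s$ is constant on the coset $\sigma H_j$. By [Se, IV, Prop. 3], the ramification number of $\sigma$ on $M_j$ is the average of $s$ over this coset, which is $s(\sigma)$. This gives equality in (5) for uniformizers, and the inequality for units. The general case follows because $a\mapsto\sigma a/a$ is multiplicative.

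Now let $x\in W_{m+1}(L)$ satisfy $\nu(gx-x)\ge0$ for all $g$. For $0\le j\le r$ we construct a decomposition
$$x=z^{(0)}+\dots+z^{(j-1)}+y^{(j)}$$
with
$$y^{(j)}\in W_{m+1}(M_j),\qquad z^{(i)}\in W_{m+1}(M_i),\qquad\nu(z^{(i)})\ge-p^{i-m}\ell .$$
Start with $y^{(0)}=x$. Given the decomposition for some $j<r$, choose $\sigma\in H_{j+1}\setminus H_j$ and put $s=s(\sigma)$. For $i<j$, apply (5) and Lemma 2.2 to $M_i$. Since $s\le\ell$, we get
$$\nu(\sigma z^{(i)}-z^{(i)})\ge-p^{i-m}(\ell-s)\ge-p^{j-m}(\ell-s).$$
As $\nu(\sigma x-x)\ge0$, it follows that
$$\nu(\sigma y^{(j)}-y^{(j)})\ge-p^{j-m}\ell+p^js/p^m.$$
By (5), the invariant $\gamma$ of $M_j/M_{j+1}$, computed with $v$, equals $p^js$. Since $\delta$ is attained, Proposition 3.3 gives $y^{(j)}=y^{(j+1)}+z^{(j)}$ with the required properties.

At the end, $y^{(r)}\in W_{m+1}(K)$. The zeroth coordinate of $z^{(i)}$ lies in $M_i$ and has valuation at least $-p^i\ell/p^m>-p^i$. Since $v(M_i^\times)=p^i\mathbb Z$, this coordinate is integral. Hence $x_0\in K+\mathcal O_L$. ∎

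### 5.2. Sharpness

**Lemma 5.1.** *Let $L/K$ be a nontrivial finite Galois extension of complete discretely valued fields, with arbitrary residue extension. If $v(ga-a)\ge v(a)+p^m$ for all $g\in G$ and $a\in L$, then $\rho(\mathcal O_L)>m$.*

*Proof.* There is an element $a\notin K+\mathcal O_L$ with $v(a)=-1$. If $e>1$, take $a=\pi_L^{-1}$. If $e=1$, take $a=u/\pi_K$, where $u$ is a unit whose residue is not in $k_K$. By Lemma 2.2,
$$g[a]-[a]\in\Lambda(p^m,-1)\subset W_{m+1}(\mathcal O_L).$$
By (1), this cocycle has nonzero image in $H^1(G,\mathcal O_L)$. ∎

In degree $p$ we have $\gamma=(d-e+1)/(p-1)$, so the lemma proves the equality in Theorem A(2). If $G=G_\ell$, it applies whenever $p^m\le\ell$. This proves the first case of equality in Theorem B.

Now let $K=\mathbb Q_p$ and $L=\mathbb Q_p(\zeta_{p^r})$ with $p$ odd. Then $G$ is cyclic, and $\ell=p^{r-1}-1$ by [Se, IV, Prop. 18]. So $\rho(\mathcal O_L)\le r-1$. Taking traces of roots of unity shows that $\operatorname{Tr}\mathcal O_L=p^{r-1}\mathbb Z_p$.

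The module $\mathcal O_L$ has a free $\mathbb Z_p[G]$-submodule of finite index. Hence $\mathcal O_L$, and therefore each $W_n(\mathcal O_L)$, has Herbrand quotient $1$. That is,
$$|H^1(G,W_n(\mathcal O_L))|=|C_n|,\qquad C_n:=W_n(\mathbb Z_p)/\operatorname{Tr}W_n(\mathcal O_L).$$
Suppose $\rho(\mathcal O_L)\le m$. Then $V\colon H^1(G,W_m(\mathcal O_L))\to H^1(G,W_{m+1}(\mathcal O_L))$ is onto, so $|C_{m+1}|\le|C_m|$. The surjection $R\colon C_{m+1}\to C_m$ is therefore injective, and $V^m[1]$ is a trace from $W_{m+1}(\mathcal O_L)$. Taking the last ghost component gives $p^m\in\operatorname{Tr}\mathcal O_L$, so $m\ge r-1$. This completes the proofs of Theorems A and B. ∎

**Example 5.2.** The bound of Theorem A(2) is attained in every degree $q=p^r$. Let $K=\mathbb F_q(t)((\pi))$ and $L=K(y)$, where $y^q-\pi^{q-1}y=t$. Then $\mathcal O_L=\mathcal O_K[y]$, $e=1$ and $d=q-1$, so $\rho(\mathcal O_L)\le r$.

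The element $\eta=\sum_{i<r}(y/\pi)^{p^i}$ satisfies $\eta^p-\eta=t/\pi^q$. It generates a subextension of degree $p$ with ring of integers $\mathcal O_K[\pi^{q/p}\eta]$ and different exponent $(p-1)p^{r-1}$. This subextension has $\rho=r$ by Theorem A(2). Since inflation is injective, $\rho(\mathcal O_L)=r$.

Here $v(gy-y)=1$ for every $g\ne1$. So Theorem B does not extend to inseparable residue extensions.

## 6. Noetherian normal domains

Let $A\subset B$ be as in Theorem C. The ring $B$ is finite over $A$, and $H^1(G,B)$ is a finitely generated torsion $A$-module whose formation commutes with flat base change. Write $B_{\mathfrak p}=B\otimes_AA_{\mathfrak p}$. Let $\Sigma$ be the finite set of associated primes of $H^1(G,B)$.

**Lemma 6.1.**

(a) *If $\rho(B_{\mathfrak p})\le m$ for all $\mathfrak p\in\Sigma$, then $\rho(B)\le m$. Conversely, $\rho(B_{\mathfrak p})\le\rho(B)$ for every prime $\mathfrak p$ of $A$.*

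(b) *If $A$ satisfies $(S_3)$, the primes in $\Sigma$ have height at most $2$. If $A$ is regular, they have height $1$.*

*Proof.* (a) The first assertion holds because $H^1(G,B)\to\bigoplus_{\mathfrak p\in\Sigma}H^1(G,B_{\mathfrak p})$ is injective. For the second, let $c$ be a cocycle with values in $W_{m+1}(B_{\mathfrak p})$. For a suitable $a\in A\setminus\mathfrak p$, the cocycle $[a]c$ has values in $W_{m+1}(B)$. Its image in $H^1(G,B_{\mathfrak p})$ is the image of $c$ multiplied by the unit $a$. So if $\rho(B)\le m$, the image of $c$ is zero.

(b) Let $\mathfrak p$ have height at least $2$ and residue field $\kappa$. Since $B$ is normal, it is a reflexive $A$-module, so $\operatorname{depth}B_{\mathfrak p}\ge2$. The module $Z^1(G,B)$ is torsion-free. The exact sequences
$$0\to B/A\to Z^1(G,B)\to H^1(G,B)\to0,\qquad0\to A\to B\to B/A\to0$$
therefore give, over $A_{\mathfrak p}$, injections
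$$\operatorname{Hom}(\kappa,H^1(G,B_{\mathfrak p}))\hookrightarrow\operatorname{Ext}^1(\kappa,B_{\mathfrak p}/A_{\mathfrak p})\hookrightarrow\operatorname{Ext}^2(\kappa,A_{\mathfrak p}).$$
The last group is zero if $\operatorname{depth}A_{\mathfrak p}\ge3$. If $A_{\mathfrak p}$ is regular of dimension $2$, then $B_{\mathfrak p}$ is free by the Auslander–Buchsbaum formula, and $1$ is part of a basis. So $B_{\mathfrak p}/A_{\mathfrak p}$ is free and the middle group is zero. In both cases $\mathfrak p\notin\Sigma$. ∎

**Proof of Theorem C(1).** The numbers $d_{\mathfrak q}-e_{\mathfrak q}+1$ vanish for all but finitely many $\mathfrak q$, so a suitable $m$ exists. By Lemma 6.1 we may assume that $A$ is a discrete valuation ring. If its residue characteristic is $0$, then $H^1(G,B)=0$. Otherwise the residue characteristic is $p$.

Choose a maximal ideal $\mathfrak q$ of $B$, with decomposition group $G_{\mathfrak q}$. By faithful flatness and Shapiro's lemma, the natural map
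$$H^1(G,B)\to H^1(G,B\otimes_A\widehat A)\cong H^1(G_{\mathfrak q},\widehat B_{\mathfrak q})$$
is injective. It sends classes that come from $W_{m+1}(B)$ to classes that come from $W_{m+1}(\widehat B_{\mathfrak q})$. The latter vanish by Theorem A(2). ∎

**Proof of Theorem C(2).** Let $f\colon X\to Y$ be the normalization map, which is finite, and put $\mathcal B=f_*\mathcal O_X$. By properness and normality, $H^0(Y,\mathcal O_Y)=A$ and $H^0(Y,\mathcal B)=\bigcap_{y\in Y}\mathcal B_y=B$. Since $f$ is affine, the $V$-filtration shows that $H^1(Y,W_n\mathcal B)=H^1(X,W_n\mathcal O_X)$.

Let $\mathcal Q_n$ be the quotient sheaf $W_n\mathcal B/W_n\mathcal O_Y$. The long exact cohomology sequence gives
$$E_n\cong\operatorname{coker}\big(W_n(B)\to H^0(Y,\mathcal Q_n)\big).$$
Since $\mathcal B_y\cap K=\mathcal O_{Y,y}$, the sheaf $\mathcal Q_n$ is a subsheaf of the constant sheaf $W_n(L)/W_n(K)$ on the irreducible space $Y$. Therefore
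$$H^0(Y,\mathcal Q_n)=\Big(\bigcap_{y\in Y}\big(W_n(K)+W_n(\mathcal B_y)\big)\Big)\Big/W_n(K).$$
If $x$ lies in this intersection, then $gx-x\in\bigcap_yW_n(\mathcal B_y)=W_n(B)$. By (1), $H^0(Y,\mathcal Q_n)$ is thus a subgroup of $Z^1(G,W_n(B))$. Dividing by the image of $W_n(B)$ gives the injection $E_n\hookrightarrow H^1(G,W_n(B))$. It is compatible with $R$.

The map $f$ is étale at all but finitely many points of codimension one. Choose $m$ with $(p-1)p^m>d-e+1$ at every point of codimension one of $X$. Part (1), applied to the regular rings $\mathcal O_{Y,y}$, gives $\rho(\mathcal B_y)\le m$ for all $y$. If $x$ represents an element of $Z^1(G,W_{n+m}(B))$, then Lemma 2.1(a) gives $R^mx\in W_n(K)+W_n(\mathcal B_y)$ for every $y$. So the class of $R^mx$ lies in $E_n$. ∎

We use two theorems of Lipman. First, excellent normal domains of dimension two have resolutions [Li2]. Second, suppose that a two-dimensional normal local ring has a rational singularity, meaning that $H^1(Y,\mathcal O_Y)=0$ for some resolution $Y$. Then $H^1(Z,\mathcal O_Z)=0$ for every normal scheme $Z$ that is proper and birational over it [Li1, Prop. 1.2].

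**Proof of Theorem D(1).** The scheme $X$ is normal, and it is proper and birational over $\operatorname{Spec}B$. Localizing at the maximal ideals of $B$ and using Lipman's result, we get $H^1(X,\mathcal O_X)=0$. Hence $H^1(X,W_n\mathcal O_X)=0$ and $E_n=H^1(Y,W_n\mathcal O_Y)$.

The fibres of $Y\to\operatorname{Spec}A$ have dimension at most one, so $H^2(Y,\mathcal O_Y)=0$. Thus all the maps $E_{n+1}\to E_n$ are surjective. By Lemma 2.1(c), the image of $H^1(G,W(B))$ in $H^1(G,B)$ contains $E_1=H^1(Y,\mathcal O_Y)$. By Theorem C(2), the image is contained in $E_1$. The last assertion follows from Lemma 2.1(b). ∎

**Proof of Theorem D(2).** Suppose that $A$ is rational in codimension two. By Theorem C, $\rho(B_{\mathfrak p})<\infty$ for every $\mathfrak p$ of height at most two. Lemma 6.1 then gives $\rho(B)<\infty$. This direction uses no hypothesis on $B$.

Conversely, suppose that $\rho(B)<\infty$, and let $\mathfrak p$ have height two. By Lemmas 6.1(a) and 2.1(b), $H^1(G,W(B_{\mathfrak p}))=0$. By part (1), $A_{\mathfrak p}$ has a rational singularity. ∎

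Big Witt vectors $\mathbb W$ allow all primes to be treated at once.

**Corollary 6.2.** *Let $A$ be any regular Noetherian domain, not necessarily a $\mathbb Z_{(p)}$-algebra. Let $B$ be its integral closure in a finite Galois extension of its fraction field, with group $G$. Then $H^1(G,\mathbb W(B))=0$.*

*Proof.* Let $U^n\subset\mathbb W(B)$ consist of the vectors whose coordinates of index less than $n$ vanish. Then $U^n/U^{n+1}\cong B$. By successive approximation, as in Lemma 2.1(b), it suffices to show that every $\alpha$ in the image of $H^1(G,U^n)\to H^1(G,B)$ is zero.

Fix a prime $p$ and write $n=jp^i$ with $p\nmid j$. The Frobenius $F_j$ satisfies $F_jV_k[a]=hV_{k/h}[a^{j/h}]$, where $h=\gcd(j,k)$. So $F_j$, followed by the projection $\mathbb W(B)\to W(B)$, maps $U^n$ into $V^iW(B)$ and $U^{n+1}$ into $V^{i+1}W(B)$. It induces multiplication by $j$ on $B$.

Hence $j\alpha$ lies in the image of $H^1(G,W(B))$. By Theorem C(1), $\alpha$ vanishes in $H^1(G,B\otimes\mathbb Z_{(p)})=H^1(G,B)\otimes\mathbb Z_{(p)}$; this is trivial if $B\otimes\mathbb Z_{(p)}=0$. Since $p$ was arbitrary, $\alpha=0$. ∎

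## 7. Counterexamples

### 7.1. Dense value groups and rank two

Let $K\supset\mathbb F_p(t)$ be a henselian valued field with residue field $\mathbb F_p(t)$. Choose $0\ne\varpi\in\mathfrak m_K$, and let $L=K(y)$ with $y^p-\varpi^{p-1}y=t$. The group $G$ is generated by $\sigma\colon y\mapsto y+\varpi$.

Let $0\ne b\in\mathfrak m_K$. Then $y/b\notin K+\mathcal O_L$, because the residue of $y$ is $t^{1/p}$. The $i$-th coordinate of
$$(\sigma-1)[y/b]=[y/b]\big([1+\varpi/y]-1\big)$$
has valuation at least $v(\varpi)-p^iv(b)$.

If the value group is dense in $\mathbb R$, then for each $m$ we can choose $b$ with $p^mv(b)\le v(\varpi)$. Hence $\rho(\mathcal O_L)=\infty$.

If $K=\mathbb F_p(t)((b))((\varpi))$ with its valuation of rank two, then all the coordinates are integral. Hence $H^1(G,W(\mathcal O_L))\ne0$.

### 7.2. Proof of Theorem D(3)

In characteristic $p$, the actions below are of the type studied by Artin [Ar] and Lorenzini–Schröer [LS]. In mixed characteristic we use the deformation of Artin–Schreier to Kummer theory [SOS].

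**The ring.** Let $O$ be a complete discrete valuation ring with residue characteristic $p$ and uniformizer $a_1$, containing an element $\zeta$ such that
$$1+\zeta+\dots+\zeta^{p-1}=0,\qquad\lambda:=\zeta-1\in a_1^2O.$$
One can take $O=\mathbb F_p[[a_1]]$ with $\zeta=1$, or $O=\mathbb Z_p[\zeta_p][\sqrt{\zeta_p-1}]$ with $\zeta=\zeta_p$.

Put $S=O[[a_2,\dots,a_N]]$. Let $\sigma$ be the $S$-automorphism of $S[u_1,\dots,u_N]$ given by $\sigma u_i=\zeta u_i+a_i^2$. Then $\sigma^p=1$. The polynomial $P_i=\prod_{j=0}^{p-1}\sigma^ju_i\in S[u_i]$ is invariant and divisible by $u_i$. Its leading coefficient is a unit, and its other coefficients are divisible by $a_i$. Put
$$B=S[u_1,\dots,u_N]/(P_1-a_1,\dots,P_N-a_N).$$
This ring is finite free over $S$. It is complete and local of dimension $N$, and its maximal ideal is generated by $u_1,\dots,u_N$. So $B$ is regular.

Since $\lambda\in a_1^2O$, the ideal generated by $(\sigma-1)B$ is
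$$I=(a_1^2+\lambda u_1,\dots,a_N^2+\lambda u_N)=(a_1^2,\dots,a_N^2)B.$$
This ideal is primary to the maximal ideal. So $G=\langle\sigma\rangle$ has order $p$ and acts freely outside the closed point.

**The cocycle.** Write $a=a_1$ and $b=a_2$. The unit $w=1+(\lambda/a^2)u_1$ satisfies $\sigma w=\zeta w$. Consider the $G$-stable rings
$$B'=B[b/a],\qquad B''=B[a/b],\qquad C=B[a/b,b/a].$$
Clearly $C=B'+B''$. Also $B'\cap B''=B$, since $a,b$ is a regular sequence in $B$. Put
$$\xi=\frac{bu_1}{aw}\in B',\qquad\eta=\frac{au_2}{bw}\in B''.$$
A direct computation gives
$$\sigma\xi-\xi=\sigma\eta-\eta=\frac{ab}{\zeta w}.$$
Thus $[\xi-\eta]\in W(C)$ is invariant. Since $C=B'+B''$, successive approximation along the $V$-filtration gives
$$[\xi-\eta]=x'-x'',\qquad x'\in W(B'),\quad x''\in W(B''),\quad x'_0=\xi,\quad x''_0=\eta .$$
The cocycle $g\mapsto gx'-x'=gx''-x''$ takes values in $W(B')\cap W(B'')=W(B)$.

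The zeroth coordinate of its value at $\sigma$ is $ab/(\zeta w)$. This element is not in $I$, because $B$ is free over $S$ and $ab\notin(a_1^2,\dots,a_N^2)S$. So it is not in $(\sigma-1)B$, and $H^1(G,W(B))\ne0$. ∎

In this example $B^G$ is regular outside its closed point. For $N\ge3$ it is therefore rational in codimension two, while $\rho(B)=\infty$. So the hypothesis $(S_3)$ cannot be dropped from Theorem D(2).
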